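\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introGroups}{Theorem \ref{thm:groups}}
\newtheorem*{introPartial}{Corollary \ref{cor:partial}}
\theoremstyle{definition}
\newtheorem*{Defin}{Definition}
\newtheorem{example}[thm]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\bT{{\mathbf T}}
\def\orb{G^{\mathrm{orb}}}
\def\Int{\operatorname{int}}
\def\vol{\operatorname{vol}}
\def\area{\operatorname{area}}
\def\ep{\varepsilon}

\title[Simon's conjecture for $\pi$--orbifold groups]{Simon's conjecture for $\pi$--orbifold groups\\ and the torus decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
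The $\pi$--orbifold group of a knot in $S^3$ is the quotient of the knot group by the square of a meridian. We show that it maps onto the $\pi$--orbifold groups of only finitely many knots. It follows that only finitely many partial knots occur in the symmetric union presentations of any knot.

The proof takes place in the double branched cover. There we show, more generally, that a finitely generated group with no infinite cyclic or infinite dihedral quotient maps onto the fundamental groups of only finitely many closed 3--manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Agol and Liu proved \cite{AL} that the group of a knot maps onto only finitely many knot groups. This had been conjectured by Simon \cite[Problem 1.12(D)]{Ki}, and proved for 2--bridge knots by Boileau, Boyer, Reid and Wang \cite{BBRW}. There are related results for closed manifolds. The group of a non-Haken 3--manifold maps onto the groups of only finitely many closed hyperbolic 3--manifolds (Reid, Wang and Zhou \cite{RWZ}). Also, a closed orientable 3--manifold admits maps of non-zero degree to only finitely many integral homology spheres (Boileau, Rubinstein and Wang \cite{BRW}), and to only finitely many non-geometric prime 3--manifolds (Liu \cite{Liu}).

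Here we treat the corresponding problem for the \emph{$\pi$--orbifold group} $\orb(L)$ of a link $L$, the quotient of $\pi_1(S^3-L)$ by the squares of the meridians (see Boileau and Zimmermann \cite{BZ}). Following Boileau, Kitano and Nozaki \cite{BKN}, say that $L$ \emph{$\pi$--dominates} $L'$ if $\orb(L)$ maps onto $\orb(L')$. They show that a small link $\pi$--dominates only finitely many links, whereas a link with determinant zero $\pi$--dominates every 2--bridge link. Whether finiteness holds for every knot has, as far as we know, remained open. We prove that it does.

\begin{introMain}
A knot in $S^3$ $\pi$--dominates only finitely many links.
\end{introMain}

This is not a formal consequence of \cite{AL}. Indeed the statement becomes false if the source $\orb(K)$ is replaced by the knot group (Example \ref{ex:trefoil}).

Let $\Sigma(K)$ denote the double branched cover of a knot $K$. Its fundamental group is the commutator subgroup of $\orb(K)$, and has abelianization of odd order. Theorem \ref{thm:main} will be deduced from the following result, in which nothing is assumed about degrees of maps or about incompressible surfaces.

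\begin{introGroups}
Let $G$ be a finitely generated group that maps onto neither $\Z$ nor the infinite dihedral group. Then there are only finitely many closed connected 3--manifolds $Y$ such that $G$ maps onto $\pi_1(Y)$.
\end{introGroups}

For instance, $G$ may be any finitely generated perfect group, or the group of any $\Z_2$--homology sphere. Neither of the two excluded quotients can be allowed (Example \ref{ex:sharp}).

In outline, our argument resembles the one used by Gordon and Luecke \cite{GL} to study knots with unknotting number~1. They pass to the double branched cover, where inserting a rational tangle becomes Dehn filling (Montesinos \cite{Mon}). They then determine how the torus decomposition responds to the filling, and return to $S^3$ by examining the covering involution one piece at a time. We do not need their classification of exceptional fillings. Our fillings arise by discarding one side of an essential torus in $Y$ and filling along the rational longitude of the discarded side. If the torus covers a Conway sphere, this replaces one of the two tangles by a rational tangle. Unless the gluing along the torus is bounded, the rest of the decomposition survives the filling, and the core becomes a very short geodesic or an exceptional fiber of very high multiplicity. We show that this is incompatible with the existence of an epimorphism from $G$.

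The estimates that we use come from earlier work. The volume bound in Section 3 adapts an argument of Cooper \cite{Co}. Section 4 adapts the method of \cite{AL}, where a bound on the coefficients of relative cycles is used to push a 2--complex out of a deep tube and into a ``Dehn extension'' of the complement. Pinching one side of a torus is used for integral homology spheres in \cite{BRW}. The main new point is that these ideas can be made to bound the gluing maps in a rational homology sphere with no hypothesis on degree. For this we need the tube argument to apply after a root of the core has been adjoined, when the target is no longer a manifold, and so we give it in full.

In Section 7 we apply Theorem \ref{thm:main} to the symmetric unions of Kinoshita and Terasaka \cite{KiT} and Lamm \cite{La}. Such a presentation of a knot $K$ is built from a diagram of another knot, its \emph{partial knot}, which in general is not determined by $K$ (see Eisermann and Lamm \cite{EL}). The following was known for small knots \cite{BKN}.

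\begin{introPartial}
Only finitely many knots occur as partial knots of symmetric union presentations of a given knot.
\end{introPartial}

\section{Preliminaries}

We use the Geometrization Theorem \cite{MT} throughout. If $\alpha,\beta$ are slopes on a torus then $\Delta(\alpha,\beta)$ is their minimal geometric intersection number, and $M(\alpha)$ denotes Dehn filling.

A \emph{geometric piece} is a compact connected orientable 3--manifold $N$, with boundary a possibly empty union of tori, such that either
\begin{itemize}
\item[(H)] $\Int N$ is hyperbolic of finite volume; or
\item[(S)] $N$ is Seifert fibered over an orientable orbifold of genus 0 whose interior is hyperbolic of finite area.
\end{itemize}
We fix such a hyperbolic structure, and write $v(N)$ for the volume in case (H) and for the area of the base in case (S). There is an equivariant projection $p\colon \Int\widetilde N\to\HH^n$. In case (H), $n=3$ and $p$ is an isometry. In case (S), $n=2$ and $p$ is a trivial line bundle. Each plane in $\partial\widetilde N$ corresponds to a parabolic point of $\partial\HH^n$. We regard $\partial N$ as added at infinity using the product structure of the cusps, so that a geodesic ray to a parabolic point lifts to a compact arc ending on $\partial\widetilde N$.

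A \emph{core} in $N$ is a simple closed geodesic in case (H), and an exceptional fiber in case (S). A component of its preimage in $\widetilde N$ projects to a geodesic in $\HH^3$ or a point in $\HH^2$. If the closed $r$--neighborhoods of these geodesics or points are pairwise disjoint, they determine a solid torus in $N$, the \emph{tube of radius $r$} about the core.

We need three standard facts; see \cite{Th}, \cite[Chapters D and E]{BePe}.

\begin{thm}\label{thm:standard}\
\begin{itemize}
\item[(1)] {\rm(Margulis)} Given $r$, there are $\ep>0$ and $m_0$ such that in any geometric piece, a primitive closed geodesic of length less than $\ep$, or an exceptional fiber of multiplicity at least $m_0$, is a core with a tube of radius $r$.
\item[(2)] {\rm(J\o rgensen, Thurston)} Given $v$ and $\ep>0$, only finitely many hyperbolic 3--manifolds have volume at most $v$ and no closed geodesic of length less than $\ep$.
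\item[(3)] {\rm(Thurston)} Let $T$ be a boundary torus of a piece $N$ of type {\rm(H)}, and let $\ep>0$. For all but finitely many slopes $\alpha$ on $T$, $N(\alpha)$ is of type {\rm(H)}, and the core of the filling solid torus is isotopic to a simple closed geodesic of length less than $\ep$.
\end{itemize}
\end{thm}

Let $Q$ be the orientable $I$--bundle over the Klein bottle. It has Seifert fibrations over the M\"obius band and over $D^2(2,2)$; unless we say otherwise we use the second.

\begin{lem}\label{lem:split}
Let $Y$ be an irreducible rational homology sphere. Then either $Y$ is Seifert fibered over $S^2$ with spherical or Euclidean base orbifold, or there is a possibly empty family $\bT$ of disjoint incompressible tori that cuts $Y$ into geometric pieces and copies of $Q$.
\end{lem}

\begin{proof}
Start with the JSJ--decomposition. All tori in $Y$ separate, so the base of a Seifert piece is $S^2$ or $\mathbb{RP}^2$ with some number of disks removed. In the second case, if the piece is not already $Q$, split off the copy of $Q$ lying over a M\"obius band in the base. What remains has planar base, and the new torus is incompressible unless what remains is a solid torus. In that event $Y$ is an irreducible Dehn filling of $Q$, and so is Seifert fibered over $S^2$.
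\end{proof}

Let $T$ be a torus in a rational homology sphere, $Y=M\cup_TM'$. Then $b_1(M')=1$, and there is an epimorphism $\pi_1(M')\to\Z$, unique up to sign. Its restriction to $\pi_1(T)$ has image $d\Z$ for some $d\ge1$, and kernel generated by a slope, the \emph{rational longitude} of $M'$.

Let $N$ be a piece of $Y$ cut along $\bT$, with boundary tori $T_1,\dots,T_k$, and let $M_i$ be the side of $T_i$ not containing $N$. The \emph{outer longitude} $\lambda_i$ of $N$ on $T_i$ is the rational longitude of $M_i$. The \emph{inner longitude} $\lambda_i^*$ is that of the other side.

\begin{lem}\label{lem:long}\
\begin{itemize}
\item[(1)] $1\le\Delta(\lambda_i,\lambda_i^*)\le|H_1(Y)|$.
\item[(2)] $\lambda_i^*$ is determined by $N$ and the slopes $\lambda_j$, $j\ne i$.
\item[(3)] If $N$ is Seifert fibered and no $\lambda_j$ is the fiber, then no $\lambda_i^*$ is the fiber.
\end{itemize}
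\end{lem}

\begin{proof}
By Mayer--Vietoris, $H_1(Y)$ maps onto the cokernel of the map $H_1(T_i)\to\Z\oplus\Z$ given by the two epimorphisms. The determinant of this map is a non-zero integer times $\Delta(\lambda_i,\lambda_i^*)$. This proves (1). Next,
$$H_1(\overline{Y-M_i};\Q)=H_1(N;\Q)/\langle\lambda_j:j\ne i\rangle ,$$
which proves (2). In the situation of (3) the fiber is non-zero in this group, because the base of $N$ is orientable.
\end{proof}

A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. Thus a homomorphism to such a group from a finitely generated group with finite abelianization is trivial. By Howie and Short \cite{HS}, if $M$ is a compact, connected, orientable, irreducible 3--manifold with $b_1(M)>0$, then $\pi_1(M)$ is locally indicable. We also need this for the Dehn extensions of \cite{AL}.

\begin{lem}\label{lem:indicable}
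Let $M$ be a compact, connected, orientable, irreducible 3--manifold whose boundary is an incompressible torus $T$. Let $A\cong\Z^2$ contain $\pi_1(T)$ with finite index. Then $E=\pi_1(M)*_{\pi_1(T)}A$ is locally indicable.
\end{lem}

\begin{proof}
There is a homomorphism $\pi_1(M)\to\Q$ that is non-zero on $\pi_1(T)$, and it extends to $\chi\colon E\to\Q$. Let $H\ne1$ be a finitely generated subgroup of $E$. If $\chi(H)\neq0$ we are done. Otherwise $H$ acts on the Bass--Serre tree of $E$ with cyclic edge stabilizers. So $H$ is the group of a finite graph of groups with cyclic edge groups, and with finitely generated, locally indicable vertex groups.

We may assume that the graph is a tree. The vertices and edges with non-trivial groups then form a non-empty forest, which has more vertices than edges. Each such vertex group has $b_1\ge1$ and each such edge group has $b_1=1$. Hence $b_1(H)\ge1$ by Mayer--Vietoris.
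\end{proof}

\section{Straight maps}

In this section and the next, $P$ is a finite connected simplicial 2--complex with $H_1(P)$ finite, and $t\ge1$ is an upper bound for the number of its 2--simplices.

Let $W$ be a closed orientable 3--manifold, and let $N_1,\dots,N_s$, $s\geq1$, be disjoint geometric pieces in $W$ whose boundary tori are incompressible in $W$. If $C$ is a core in $N_1$ and $d\ge1$, let $W_{C,d}$ be the space obtained by attaching to $W$, along $C$, the mapping cylinder of a $d$--fold covering $C\to S^1$. Thus
$$\pi_1(W_{C,d})=\pi_1(W)*_{[C]=x^d}\langle x\rangle ,$$
an amalgam of two groups along an infinite cyclic subgroup.

Let $Z$ be $W$ or $W_{C,d}$, and choose a base point $x_0\in\Int N_1$, not on $C$. In the universal cover $\widetilde Z$, a \emph{block} is a component of the preimage of $\bigcup N_i$. A \emph{hub} is either a component of the preimage of the closure of $Z-\bigcup N_i$, or a lift of $x_0$. Since $C$ and the boundary tori are $\pi_1$--injective, blocks and hubs are simply connected. They are the vertices of a bipartite tree, in which a hub $H$ and a block $B$ are adjacent if they meet.

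If they meet, then $H\cap B$ is a boundary plane of $B$, a line covering $C$, or a lift of $x_0$. Let $c(H,B)$ be the corresponding parabolic point in the first case, and the geodesic or point $p(H\cap B)$ in the other two.

\begin{Defin}
A path between two lifts of $x_0$ is \emph{straight} if it is a concatenation of paths in the successive hubs and blocks along the geodesic in the tree, and if the path in a block $B$, from $H$ to $H'$ say, projects monotonically to the geodesic from $c(H,B)$ to $c(H',B)$. When either of these sets is a line, we take the geodesic that meets it perpendicularly.
\end{Defin}

Any two lifts of $x_0$ are joined by a straight path. Geodesic triangles below may have ideal vertices at parabolic points.

\begin{lem}\label{lem:straight}
Any homomorphism $\pi_1(P)\to\pi_1(Z)$ is induced by a map $f\colon P\to Z$, piecewise smooth over $\bigcup\Int N_i$, with the following properties.
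\begin{itemize}
\item[(1)] Each vertex is mapped to $x_0$, and each edge lifts to a straight path.
\item[(2)] Let $\tilde f\colon\sigma\to\widetilde Z$ be a lift of $f$ on a 2--simplex. Then $\sigma$ is divided into finitely many disks. At most four of them are mapped into a block and then, by $p$, homeomorphically onto geodesic triangles. Each of the others is mapped into a hub, or into a block and then by $p$ into a geodesic.
\end{itemize}
\end{lem}

\begin{proof}
Define $f$ on the 1--skeleton so that it realizes the homomorphism and satisfies (1). The vertices of a lifted 2--simplex span a possibly degenerate tripod in the tree.

A block on the tripod, other than its center, is crossed by two of the three sides, in arcs that project to the same geodesic. These arcs cobound a strip that projects into that geodesic and whose ends lie in the two adjacent hubs.

Suppose that the center is a block $B$. It contains an arc of each side. Join these arcs by paths in the three sets $H\cap B$, so as to get a loop that projects to a geodesic polygon with at most six vertices. Coning from one vertex spans this polygon by at most four geodesic triangles. Lift them to $B$, and, if $p$ is a line bundle, join the boundary of the lift to the loop by a homotopy along the fibers.

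What remains to be filled is one loop in each hub of the tripod. Since hubs are simply connected, this can be done.
\end{proof}

\begin{prop}\label{prop:volume}
Suppose that $W$ is irreducible and that there is a non-trivial homomorphism $\pi_1(P)\to\pi_1(W)$. Then $s\le4t$ and $\sum v(N_i)\le4\pi t$.
\end{prop}

\begin{proof}
Let $f\colon P\to W$ be given by Lemma \ref{lem:straight}. First note that every loop in $W-f(P)$ is null-homotopic in $W$. For otherwise $f(P)$ lies in the exterior of a knot that is not contained in a ball. This exterior is irreducible, so its group is locally indicable, and $f_*$ would be trivial.

The projection of $f(P)\cap\Int N_i$ to the hyperbolic manifold $\Int N_i$, or to the base orbifold, lies in a set $S_i$ that is the union of the images of $k_i$ geodesic triangles and finitely many geodesic arcs. Here $\sum k_i\le4t$, and each triangle has area at most $\pi$. We show that $v(N_i)\le\pi k_i$. This gives the second inequality, and also the first, since it implies that $k_i\ge1$.

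If $N_i$ is of type (S), then $f(P)$ meets every fiber in $\Int N_i$, so $S_i$ is the whole base.

If $N_i$ is of type (H), then each component $U$ of $\Int N_i-S_i$ lifts isometrically to $\HH^3$. Let $N'$ be obtained from $\Int N_i$ by truncating the cusps. The gradient of a Busemann function on $\HH^3$ is a unit vector field with divergence 2, so $2\vol(U\cap N')\le\area\partial(U\cap N')$. Summing over $U$ counts each triangle at most twice, and therefore
$$2\vol(N')\le2\pi k_i+\area(\partial N').$$
Now let $\area(\partial N')$ tend to 0.
\end{proof}

\section{Short geodesics and exceptional fibers}

We begin with some linear algebra; compare \cite{AL}. The point is that the bound does not depend on the size of the matrix.

\begin{lem}\label{lem:matrix}
Let $D$ be a matrix with entries in $\{0,\pm1\}$. Suppose that every column has at most three non-zero entries, and that at most $t$ columns have three. Then $\ker D$ is spanned over $\Q$ by integer vectors whose entries have absolute value at most $12t\cdot81^t$.
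\end{lem}

\begin{proof}
Call a column \emph{special} if it has three non-zero entries. Form the graph whose vertices are the rows and whose edges are the columns with exactly two non-zero entries, and let $F$ be a maximal forest containing all the vertices. After changing the signs of some rows, each column in $F$ has entries $1$ and $-1$. Let $D_0$ be the matrix of the columns not in $F$, and let $D'$ be obtained from $D_0$ by adding together the rows in each component of $F$.

Restriction is an isomorphism $\ker D\to\ker D'$. If $z$ restricts to $z'$, then each remaining entry of $z$ is, up to sign, a sum of some of the entries of $D_0z'$. So if $z'$ is integral then $z$ is integral, with entries bounded by $3\|z'\|_1$.

Now $\ker D'$ is spanned by vectors supported on minimal dependent sets of columns. A non-special column of $D'$ has at most one non-zero entry. So in a minimal dependent set with more than two columns, the non-special columns have their non-zero entries in distinct rows, and each of these rows also contains a non-zero entry of a special column. Hence any minimal dependent set has at most $4t$ columns. All columns of $D'$ have $\ell^1$--norm at most 3, so by Cramer's rule the dependence can be taken to have integer coefficients bounded by $3^{4t}$. Thus $\|z'\|_1\le4t\cdot81^t$.
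\end{proof}

Fix $r_0=r_0(t)$ such that
\begin{equation}\label{eq:r}
\sinh(r_0-3)>24t^2\cdot81^t .
\end{equation}

\begin{thm}\label{thm:tube}
Let $W$ be a closed, orientable, irreducible 3--manifold, and let $N\subset W$ be a geometric piece whose boundary is incompressible in $W$. Let $C$ be a core in $N$ with a tube of radius $r_0$. Then, for every $d\ge1$, every homomorphism $\pi_1(P)\to\pi_1(W_{C,d})$ is trivial.
\end{thm}

\begin{proof}
Realize the homomorphism by a map $f$ as in Lemma \ref{lem:straight}, with $s=1$, $N_1=N$, and $x_0$ outside the tube. Choose $r\in(r_0-1,r_0)$ so that the boundary $T$ of the tube $V$ of radius $r$ is transverse to $f$ on each cell of a subdivision of $P$ on which $f$ is smooth. Let $\lambda$ be the meridian of $V$, and let $V^+$ be the union of $V$ and the mapping cylinder. Then $V^+$ is homotopy equivalent to a circle, and the kernel of $H_1(T)\to H_1(V^+)$ is generated by $\lambda$. Put $P_V=f^{-1}(V^+)$ and $P_T=f^{-1}(T)$.

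A \emph{region} is a component of the intersection of $P_V$ with a 2--simplex, and an \emph{interval} is a component of its intersection with an edge. Orient all of these. Then $H_2(P_V,P_T)$ is the kernel of the boundary matrix $D$, whose columns are indexed by regions and whose rows are indexed by intervals.

\begin{claim}\label{claim1}
$D$ satisfies the hypotheses of Lemma \ref{lem:matrix}.
\end{claim}

\begin{proof}
A component $\widetilde V^+$ of the preimage of $V^+$ consists of a hub $H$ together with one lifted tube in each block adjacent to $H$. Each such lifted tube is the preimage under $p$ of a convex set.

Consider a straight path. If its geodesic in the tree does not pass through $H$, then it uses at most one block adjacent to $H$, and so meets $\widetilde V^+$ in at most one subpath, by convexity. If it passes through $H$, then it meets $\widetilde V^+$ in the end of one block segment, the path in $H$, and the beginning of the next block segment. This again is a single subpath.

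Each region lifts to a single component $\widetilde V^+$. It therefore meets each side of its 2--simplex in at most one interval. Finally, two disjoint regions in a 2--simplex cannot both meet all three sides, since together with the exterior of the simplex they would give a planar embedding of $K_{3,3}$.
\end{proof}

\begin{claim}\label{claim2}
$f_*\partial\colon H_2(P_V,P_T)\to H_1(T)$ is zero.
\end{claim}

\begin{proof}
By Claim \ref{claim1} it is enough to consider an integral cycle $z=\sum z_RR$, the sum being over regions, with $|z_R|\le12t\cdot81^t$. Since $f_*\partial z$ bounds in $V^+$, it equals $a\lambda$ for some $a\in\Z$.

Let $\rho$ and $\theta$ be the distance from, and the angle about, the geodesic or point of $\HH^n$ corresponding to $C$. Then $\rho$ and $d\theta$ descend to $V-C$, and $\int_\lambda d\theta=\pm2\pi$. Take a smooth function $u$ with $|u'|\le1$, equal to $0$ for $\rho\le r_0-3$ and to $1$ for $\rho\ge r_0-1$. Define $\eta=u(\rho)\,d\theta/2\pi$ on $V$, and extend it by zero over the mapping cylinder. By Stokes' theorem,
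$$\pm a=\int_{\partial z}f^*\eta=\sum_R z_R\int_Rf^*d\eta .$$

The form $d\eta$ is locally the pull-back under $p$ of a 2--form on $\HH^n$ of norm at most $1/(2\pi\sinh(r_0-3))$. By Lemma \ref{lem:straight}(2), $f^*d\eta$ vanishes outside at most $4t$ disks, which map homeomorphically to geodesic triangles. Hence
$$|a|\le12t\cdot81^t\cdot\frac{4\pi t}{2\pi\sinh(r_0-3)}<1$$
by \eqref{eq:r}, and so $a=0$.
\end{proof}

Let $M=W-\Int V$. Since $C$ has infinite order in $\pi_1(W)$ and $W$ is irreducible, $M$ is irreducible and is not a solid torus. Thus $T$ is incompressible in $M$.

Let $\psi\colon V^+\to S^1$ be a homotopy equivalence, and let $\xi\colon T\to S^1$ have degree 1 on $\lambda$. By Claim \ref{claim2}, the coboundary of $[\xi f]\in H^1(P_T)$ is a torsion element of $H^2(P_V,P_T)$. So for some $k\ge1$ the map $\xi^kf\colon P_T\to S^1$ extends to $F\colon P_V\to S^1$. The map $j=(\xi^k,\psi)\colon T\to S^1\times S^1$ is injective on $\pi_1$. By Lemma \ref{lem:indicable}, the space
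$$M^e=M\cup_j(S^1\times S^1)$$
has locally indicable fundamental group. Define $f^e\colon P\to M^e$ to be $f$ on $f^{-1}(M)$ and $(F,\psi f)$ on $P_V$. Since $H_1(P)$ is finite, $f^e_*$ is trivial on $\pi_1$.

Projection of $S^1\times S^1$ to its second factor gives a map $q\colon M^e\to M\cup_\psi S^1$. Also, $\psi$ gives a map $q'\colon W_{C,d}\to M\cup_\psi S^1$, which is an isomorphism on $\pi_1$ by van Kampen's theorem. Since $q'f=qf^e$, it follows that $f_*$ is trivial.
\end{proof}

\section{Dehn filling and the torus decomposition}

Let $G$ be a finitely generated group that maps onto neither $\Z$ nor the infinite dihedral group $D_\infty$.

Then every subgroup $G_0$ of index at most 2 has finite abelianization. Otherwise there is an epimorphism $G_0\to\Z$ that is invariant up to sign under conjugation by $G$. The quotient of $G$ by its kernel is infinite and virtually cyclic, and so maps onto $\Z$ or $D_\infty$. There are finitely many such subgroups $G_0$; let $h$ bound the orders of their abelianizations.

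Finitely many relators of $G$ suffice to give the correct abelianization. So there is a complex $P$ as in Section 3 such that $\pi_1(P)$ maps onto $G$. Let $\ep$ and $m_0$ be given by Theorem \ref{thm:standard}(1) for the radius $r_0(t)$. We may assume that $m_0>\max\{6,h\}$.

In the next three lemmas, $Y$ is a closed, orientable, irreducible 3--manifold such that $G$ maps onto $\pi_1(Y)$, and $\bT$ is a family of tori as in the second alternative of Lemma \ref{lem:split}. Note that $|H_1(Y)|\le h$. All bounds and finite lists depend only on $G$.

\begin{lem}\label{lem:pieces}
The number of pieces of $Y$ cut along $\bT$ is bounded. The pieces of type {\rm(H)}, and the base orbifolds of those of type {\rm(S)}, belong to a finite list.
\end{lem}

\begin{proof}
By Proposition \ref{prop:volume} there are at most $4t$ geometric pieces $N$, and each has $v(N)\le4\pi t$. By Theorem \ref{thm:tube} with $d=1$, none of them has a closed geodesic of length less than $\ep$, or an exceptional fiber of multiplicity at least $m_0$. The second assertion now follows from Theorem \ref{thm:standard}(2) and the Gauss--Bonnet theorem. In particular the number of boundary tori of geometric pieces is bounded. Each copy of $Q$ is attached to one of these tori, unless $Y$ is the union of two copies of $Q$.
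\end{proof}

It remains to control the gluing maps.

\begin{lem}\label{lem:slopes}
Let $T$ be a boundary torus of a piece $N$, and let $\lambda$ be the outer longitude of $N$ on $T$.
\begin{itemize}
\item[(1)] If $N$ is of type {\rm(H)}, then $\lambda$ lies in a finite set of slopes depending only on $G$ and $(N,T)$.
\item[(2)] If $N$ is Seifert fibered, with fiber $\varphi$, then $\Delta(\lambda,\varphi)<m_0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $Y=M\cup_TM'$ with $N\subset M$. Let $W=M(\lambda)$, and let $C$ be the core of the filling solid torus. The epimorphism $\pi_1(M')\to\Z=\langle x\rangle$ kills $\lambda$, and sends a curve on $T$ that meets $\lambda$ once to $x^d$, for some $d\ge1$. This curve is isotopic to $C$ in $W$. Hence the maps $\pi_1(M)\to\pi_1(W)$ and $\pi_1(M')\to\langle x\rangle$ combine to give an epimorphism $\pi_1(Y)\to\pi_1(W_{C,d})$. So $G$, and therefore $\pi_1(P)$, maps onto $\pi_1(W_{C,d})$.

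\medskip
\noindent{\bf Case I\quad $N$ is of type (H)}

Suppose that $\lambda$ is not one of the finitely many slopes excluded in Theorem \ref{thm:standard}(3). Then $N(\lambda)$ is of type (H), so it is irreducible with incompressible boundary. Therefore $W$ is irreducible and $\partial N(\lambda)$ is incompressible in $W$. Also, $C$ is a core in $N(\lambda)$ with a tube of radius $r_0$. Since $\pi_1(W_{C,d})$ is infinite, this contradicts Theorem \ref{thm:tube}.

\medskip
\noindent{\bf Case II\quad $N$ is of type (S)}

Suppose that $m=\Delta(\lambda,\varphi)\ge m_0$. The fibration extends over $N(\lambda)$, with $C$ a fiber of multiplicity $m$. The base of $N$ has non-empty boundary, so its orbifold Euler characteristic is at most $-1/6$. Filling adds $1/m<1/6$. Thus $N(\lambda)$ is of type (S), and we get a contradiction as in Case I.

\medskip
\noindent{\bf Case III\quad $N=Q$}

Here $M=Q$, and we may assume that $m=\Delta(\lambda,\varphi)\ge1$. The map $\pi_1(Q)\to\pi_1(Q)/\langle\varphi\rangle=D_\infty$ takes $\pi_1(T)$ onto the translation subgroup, and takes $\lambda$ to the $m$th power of a generator. So $\pi_1(W)$ maps onto the dihedral subgroup of $O(2)$ of order $2m$, with $[C]$ going to a rotation. Extend this to $\pi_1(W_{C,d})$ by sending $x$ to a $d$th root of that rotation in $SO(2)$. The image is dihedral of order at least $2m$. Therefore $G$ has a subgroup of index 2 with a cyclic quotient of order at least $m$, and $m\le h<m_0$.
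\end{proof}

A \emph{marked piece} is a piece together with its inner and outer longitudes.

\begin{lem}\label{lem:marked}
If $\bT\ne\emptyset$, then the marked pieces of $Y$ belong to a finite list, up to homeomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{lem:long}(2) it is enough to treat $(N,\lambda_1,\dots,\lambda_k)$. For type (H), apply Lemmas \ref{lem:pieces} and \ref{lem:slopes}(1).

Let $N$ be Seifert fibered, with fiber $\varphi$. Since $\partial N\neq\emptyset$, there are finitely many possibilities for $N$ over each base orbifold. Number the boundary tori so that if some $\lambda_j$ is the fiber, then $\lambda_1$ is. For $j\ge2$, twisting along a vertical annulus from $T_j$ to $T_1$ changes $\lambda_j$ by $\pm\Delta(\lambda_j,\varphi)\varphi$, and affects no boundary torus other than $T_j$ and $T_1$. So by Lemma \ref{lem:slopes}(2) there are finitely many possibilities for $(N,\lambda_2,\dots,\lambda_k)$, up to fiber-preserving homeomorphism. Each of them determines $\lambda_1^*$.

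If $\lambda_1=\varphi$ we are done. If not, then $\lambda_1^*\ne\varphi$ by Lemma \ref{lem:long}(3). We have $\Delta(\lambda_1,\varphi)<m_0$ and $\Delta(\lambda_1,\lambda_1^*)\le h$, and only finitely many slopes lie within bounded distance of two distinct slopes.
\end{proof}

\begin{thm}\label{thm:groups}
Let $G$ be a finitely generated group that maps onto neither $\Z$ nor the infinite dihedral group. Then there are only finitely many closed connected 3--manifolds $Y$ such that $G$ maps onto $\pi_1(Y)$.
\end{thm}

\begin{proof}
Since $H_1(Y)$ is finite, $Y$ is orientable and its prime summands are irreducible. The group of each summand is a quotient of $G$. By Grushko's theorem and the Poincar\'e Conjecture, the number of summands is at most the rank of $G$. So we may assume that $Y$ is irreducible, and apply Lemma \ref{lem:split}.

If $Y$ is hyperbolic, it belongs to a finite list by Lemma \ref{lem:pieces}.

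Suppose that $Y$ is Seifert fibered over $S^2$. If it has at most two exceptional fibers, it is $S^3$ or a lens space of order at most $h$. Otherwise the base orbifold belongs to a finite list. For hyperbolic bases this is Lemma \ref{lem:pieces}. The only other infinite family is $S^2(2,2,m)$, where $m\le h$ because $G$ maps onto the dihedral group of order $2m$. If the multiplicities are $a_1,\dots,a_k$ and the Euler number is $e$, then $a_1\cdots a_k|e|=|H_1(Y)|\le h$. So there are finitely many $Y$ with each base.

Finally, suppose that $\bT\ne\emptyset$. By Lemmas \ref{lem:pieces} and \ref{lem:marked}, $Y$ is made from a bounded number of marked pieces, taken from a finite list. Each gluing map takes the inner and outer longitudes of one piece to the outer and inner longitudes of the other. These two slopes are distinct by Lemma \ref{lem:long}(1), so this leaves at most four isotopy classes for each gluing map.
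\end{proof}

\section{Main theorem}

To return to $S^3$ we need the following fact. It is known (compare Zimmermann \cite{Zi}), but we include a proof along the lines of \cite[Section 3]{GL}.

\begin{prop}\label{prop:covers}
A closed 3--manifold $Y$ is the double branched cover of at most finitely many knots in $S^3$.
\end{prop}

\begin{proof}
The cover of a connected sum of knots is the connected sum of their covers. The cover of a prime knot is irreducible \cite{KT} and is not $S^3$ \cite{Wa}. So by uniqueness of prime decompositions we may assume that $Y$ is irreducible. Let $Y=\Sigma(K)$, with covering involution $\tau$. Since $|H_1(Y)|$ is odd, $Y$ contains no Klein bottle.

If $Y$ is hyperbolic, then $\tau$ is conjugate to an isometry by the Orbifold Theorem \cite{BP}, and the isometry group is finite. If $Y$ is Seifert fibered, then $K$ is a torus knot, a 2--bridge knot or a Montesinos knot (\cite{BP}, \cite{Du}), and the Seifert invariants of $Y$ leave finitely many possibilities for $K$.

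So assume that the JSJ--decomposition $\bT$ of $Y$ is non-empty. Its pieces are geometric pieces. By Meeks and Scott \cite{MS}, after conjugating $\tau$ we may assume that it preserves $\bT$. It then preserves the inner and outer longitudes.

\medskip
\noindent{\bf Case (1)\quad $\tau$ exchanges the sides of some torus $T$ of $\bT$}

If $M$ is one side, then $(S^3,K)$ is obtained from $M$ by identifying points of $T$ under $\tau|T$. This is an orientation-reversing involution with fixed points. So it is determined by its action on $H_1(T)$, up to conjugation by a homeomorphism isotopic to the identity. As it exchanges the two longitudes, there are finitely many possibilities.

\medskip
\noindent{\bf Case (2)\quad There is no such torus}

The image of $\bT$ consists of tori and Conway spheres, each with two marked slopes. It cuts $(S^3,K)$ into orbifolds, each of which is either a copy of a piece $N$ of $Y$ or a quotient $N/\tau$. We claim that there are finitely many possibilities for $N/\tau$ with its marked slopes.

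If $N$ is of type (H), then $N/\tau$ is hyperbolic \cite{BP}. By Mostow--Prasad rigidity it is, with its marking, the quotient of $N$ by one of the finitely many isometries of $N$.

If $N$ is of type (S), we may assume that $\tau$ preserves its Seifert fibration (Tollefson \cite{To}), which is unique up to isotopy. Fill each boundary torus along the outer longitude, or along the inner one if the outer one is the fiber. This gives a closed Seifert fiber space $\widehat N$, with distinguished fibers, that is independent of $\tau$. The involution extends over $\widehat N$, preserving the fibration. The quotient is an oriented Seifert fibered orbifold. Its base is that of $\widehat N$ or a quotient of it by an involution, and its Euler number is $2e(\widehat N)$ or $e(\widehat N)/2$. By Bonahon and Siebenmann \cite{BS}, only finitely many oriented Seifert fibered orbifolds have a given base and Euler number. The images of the distinguished fibers have finitely many positions up to isotopy. Removing their neighborhoods, we recover $N/\tau$, together with the fiber and the filling slope on each boundary component. The other longitude is at known distances from these two slopes. This proves the claim.

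A homeomorphism of tori, or of Conway spheres, is determined up to finitely many isotopy classes by the images of two distinct slopes. (For Conway spheres the ambiguity, once orientations are fixed, is mutation.) So there are finitely many possibilities for $K$.
\end{proof}

\begin{thm}\label{thm:main}
A knot in $S^3$ $\pi$--dominates only finitely many links.
\end{thm}

\begin{proof}
Suppose that the knot $K$ $\pi$--dominates a link $L$ with $k$ components. The abelianization of $\orb(L)$ is $\Z_2^k$, and it is a quotient of $\Z_2$, so $L$ is a knot. Passing to commutator subgroups gives an epimorphism $\pi_1(\Sigma(K))\to\pi_1(\Sigma(L))$.

Since $H_1(\Sigma(K))$ has odd order, $\pi_1(\Sigma(K))$ maps onto neither $\Z$ nor $D_\infty$. By Theorem \ref{thm:groups} there are finitely many possibilities for $\Sigma(L)$, and hence, by Proposition \ref{prop:covers}, for $L$.
\end{proof}

Note that the proof uses only the existence of an epimorphism between the groups of the double branched covers. It need not be compatible with the covering involutions.

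\section{Symmetric unions}

Place a diagram of a knot $J$ on one side of a line in the plane, and its mirror image on the other. Bring some arcs of the first diagram up to the line, each opposite its mirror image. Use one of these pairs of arcs to form the connected sum. In each of the other pairs, twist the two arcs about each other, with the new crossings lying along the line. A knot $K$ obtained in this way is a \emph{symmetric union} with \emph{partial knot} $J$ (\cite{KiT}, \cite{La}).

\begin{cor}\label{cor:partial}
Only finitely many knots occur as partial knots of symmetric union presentations of a given knot.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} it suffices to know that $K$ $\pi$--dominates $J$. This is due to Lamm \cite{La}, and we recall the argument. The group $\orb(J)$ is generated by involutions, one for each arc of the diagram, with a relation $z=xyx$ at each crossing. Label each arc and its mirror image by the corresponding generator. The two strands of an inserted twist have the same label, so we may give that label to all the arcs of the twist. The relations of $\orb(K)$ are then satisfied, and every generator of $\orb(J)$ occurs as a label.
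\end{proof}

\section{Examples}

\begin{example}\label{ex:sharp}
Both hypotheses of Theorem \ref{thm:groups} are needed. The group $\Z$ maps onto the group of every lens space. The group $\langle x,y\mid x^2=y^2,\ x^4=1\rangle$ has finite abelianization, but maps onto every binary dihedral group, and these are the groups of infinitely many prism manifolds.
\end{example}

\begin{example}\label{ex:trefoil}
The trefoil group $\Gamma$ maps onto $\orb(K_n)$ for every torus knot $K_n=T(3,6n+1)$, $n\ge1$. To see this, recall that $\Sigma(K_n)$ is the Brieskorn homology sphere $\Sigma(2,3,6n+1)$, which is obtained by surgery on a trefoil. So there is an epimorphism $\phi\colon\Gamma\to\pi_1(\Sigma(K_n))$. A generator of the center of the group of $K_n$ has odd linking number $3(6n+1)$ with $K_n$. It therefore gives a central element $z$ of $\orb(K_n)$ that is not in $\pi_1(\Sigma(K_n))$.

Let $a\colon\Gamma\to\Z$ be the abelianization, and consider the homomorphism $g\mapsto\phi(g)z^{a(g)}$. It maps $[\Gamma,\Gamma]$ onto the perfect group $\pi_1(\Sigma(K_n))$, and maps a meridian outside this subgroup of index 2. Hence it is onto.
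\end{example}

\begin{thebibliography}{BBRW}

\bibitem[AL]{AL} I Agol, Y Liu, \emph{Presentation length and Simon's conjecture}, J. Amer. Math. Soc. 25 (2012) 151--187

\bibitem[BePe]{BePe} R Benedetti, C Petronio, \emph{Lectures on hyperbolic geometry}, Springer (1992)

\bibitem[BBRW]{BBRW} M Boileau, S Boyer, A\,W Reid, S Wang, \emph{Simon's conjecture for two-bridge knots}, Comm. Anal. Geom. 18 (2010) 121--143

\bibitem[BKN]{BKN} M Boileau, T Kitano, Y Nozaki, \emph{A preorder on the set of links with applications to symmetric unions}, preprint (2025)

\bibitem[BP]{BP} M Boileau, J Porti, \emph{Geometrization of 3--orbifolds of cyclic type}, Ast\'erisque 272 (2001)

\bibitem[BRW]{BRW} M Boileau, J\,H Rubinstein, S Wang, \emph{Finiteness of 3--manifolds associated with non-zero degree mappings}, Comment. Math. Helv. 89 (2014) 33--68

\bibitem[BZ]{BZ} M Boileau, B Zimmermann, \emph{The $\pi$--orbifold group of a link}, Math. Z. 200 (1989) 187--208

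\bibitem[BS]{BS} F Bonahon, L Siebenmann, \emph{The classification of Seifert fibred 3--orbifolds}, London Math. Soc. Lecture Note Ser. 95 (1985) 19--85

\bibitem[Co]{Co} D Cooper, \emph{The volume of a closed hyperbolic 3--manifold is bounded by $\pi$ times the length of any presentation of its fundamental group}, Proc. Amer. Math. Soc. 127 (1999) 941--942

\bibitem[Du]{Du} W\,D Dunbar, \emph{Geometric orbifolds}, Rev. Mat. Univ. Complut. Madrid 1 (1988) 67--99

\bibitem[EL]{EL} M Eisermann, C Lamm, \emph{Equivalence of symmetric union diagrams}, J. Knot Theory Ramifications 16 (2007) 879--898

\bibitem[GL]{GL} C\,McA Gordon, J Luecke, \emph{Knots with unknotting number 1 and essential Conway spheres}, Algebr. Geom. Topol. 6 (2006) 2051--2116

\bibitem[HS]{HS} J Howie, H Short, \emph{The band-sum problem}, J. London Math. Soc. 31 (1985) 571--576

\bibitem[KT]{KT} P\,K Kim, J\,L Tollefson, \emph{Splitting involutions of nonprime 3--manifolds}, Michigan Math. J. 27 (1980) 259--274

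\bibitem[KiT]{KiT} S Kinoshita, H Terasaka, \emph{On unions of knots}, Osaka Math. J. 9 (1957) 131--153

\bibitem[Ki]{Ki} R Kirby (editor), \emph{Problems in low-dimensional topology}, AMS/IP Stud. Adv. Math. 2.2 (1997) 35--473

\bibitem[La]{La} C Lamm, \emph{Symmetric unions and ribbon knots}, Osaka J. Math. 37 (2000) 537--550

\bibitem[Liu]{Liu} Y Liu, \emph{Finiteness of nonzero degree maps between three-manifolds}, J. Topol. 13 (2020) 237--268

\bibitem[MS]{MS} W\,H Meeks III, P Scott, \emph{Finite group actions on 3--manifolds}, Invent. Math. 86 (1986) 287--346

\bibitem[Mon]{Mon} J\,M Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, Ann. of Math. Studies 84 (1975) 227--259

\bibitem[MT]{MT} J Morgan, G Tian, \emph{The geometrization conjecture}, Clay Math. Monographs 5, Amer. Math. Soc. (2014)

\bibitem[RWZ]{RWZ} A\,W Reid, S Wang, Q Zhou, \emph{Generalized Hopfian property, a minimal Haken manifold, and epimorphisms between 3--manifold groups}, Acta Math. Sin. (Engl. Ser.) 18 (2002) 157--172

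\bibitem[Th]{Th} W\,P Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes (1979)

\bibitem[To]{To} J\,L Tollefson, \emph{Involutions of Seifert fiber spaces}, Pacific J. Math. 74 (1978) 519--529

\bibitem[Wa]{Wa} F Waldhausen, \emph{\"Uber Involutionen der 3--Sph\"are}, Topology 8 (1969) 81--91

\bibitem[Zi]{Zi} B Zimmermann, \emph{Finite group actions on Haken 3--manifolds}, Quart. J. Math. Oxford 37 (1986) 499--511

\end{thebibliography}

\end{document}
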